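\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Classical polylogarithms, Pl\"ucker coordinates\\ and the higher cross-ratio problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

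\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that, for $n$ larger than an absolute constant, every functional equation of the classical $n$-logarithm whose arguments are ratios of products of determinants of generic vectors follows from the inversion and distribution relations. The constant is independent of the size of the determinants, the number of vectors and the exponents.

Hence the cross-ratio and Goncharov's triple ratio have no determinantal analog in large weight: any cocycle built from $n$-logarithms of such ratios is a coboundary.

The main tools are a bound for the singular loci of mixed derivative tensors and a study of hypersurfaces in Grassmannians along which two Pl\"ucker monomials are constant.
\end{abstract}

\section{Introduction and outline of the proof}

\subsection{Polylogarithms and cross-ratios}

\paragraph{1. The $n$-logarithm.}
Let $n\geq2$. The function $\Li_n(z)=\sum_{k\geq1}z^k/k^n$ has a single-valued version \cite{Z91}
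\[
\LL_n(z)=\Re_n\sum_{k=0}^{n-1}\frac{2^kB_k}{k!}\log^k|z|\,\Li_{n-k}(z),
\]
where $B_k$ are the Bernoulli numbers and $\Re_n$ is the real part for odd $n$, the imaginary part for even $n$. Extended by linearity to formal sums of arguments, it vanishes on the \emph{inversion} and \emph{distribution} elements
\begin{equation}\label{trivial}
\{f\}+(-1)^n\{f^{-1}\},\qquad
\{f^m\}-m^{n-1}\sum_{\zeta^m=1}\{\zeta f\}.
\end{equation}
Whether there are further functional equations in every weight is an old question, see \cite{Z07}.

\paragraph{2. The higher cross-ratio problem.}
In weights two and three the basic equations come from configurations of vectors. Write $\Delta_I$ for the determinant of the vectors indexed by $I$, and consider
\begin{equation}\label{ratios}
\frac{\Delta_{13}\Delta_{24}}{\Delta_{14}\Delta_{23}},
\qquad
\frac{\Delta_{124}\Delta_{235}\Delta_{136}}{\Delta_{125}\Delta_{236}\Delta_{134}}.
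\end{equation}
The dilogarithm of the first ratio satisfies the five-term relation. Goncharov showed that the antisymmetrized trilogarithm of the second satisfies a seven-term relation. The resulting cocycles represent non-zero multiples of the Borel classes \cite{G94,G95}.

His approach to Zagier's conjecture on Dedekind zeta values asks for the same in every weight. A \emph{higher cross-ratio} is a formal sum $r$ of rational invariants of $2n$ vectors in $\C^n$ such that $\LL_n(r)$ satisfies the $(2n+1)$-term relation and represents a non-zero multiple of the Borel class. Formulas (\ref{ratios}) suggest looking for $r$ among ratios of products of determinants. We show that for large $n$ no such $r$ exists.

\paragraph{3. Earlier work.}
Kummer found equations in weights up to five whose arguments are, up to sign, monomials in $x,1-x,y,1-y$. Wechsung showed that equations of Kummer's shape do not continue to higher weights; see \cite{L} for both results. Gangl found equations in weights six and seven \cite{Ga}. Radchenko studied the functions $f$ for which both $f$ and $1-f$ are ratios of products of determinants, and used them to produce equations in low weight \cite{R}. A higher cross-ratio for $n=4$, built from more complicated rational functions, is given in \cite{CGR}. We know of no earlier non-existence result which allows arbitrary exponents and arbitrarily many variables.

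\subsection{Main results}

\paragraph{1. Functional equations.}
Let $K$ be a field of rational functions over $\C$. The space $V=(K^\times/\C^\times)\otimes\Q$ has a basis given by the irreducible polynomials up to scalars. Denote by $\cl f$ the class of $f$.

\begin{definition}
A sum $\sum c_i\{f_i\}$, with $c_i\in\Q$ and non-constant $f_i\in K$, is a \emph{functional equation of weight $n$} if
\begin{equation}\label{symbol}
\sum_i c_i\,\cl{f_i}^{\,n-2}\otimes\bigl(\cl{f_i}\wedge\cl{1-f_i}\bigr)=0
\quad\text{in }\Sym^{n-2}V\otimes\textstyle\bigwedge^2V.
\end{equation}
It is \emph{trivial} if it is a linear combination of elements (\ref{trivial}).
\end{definition}

This is Zagier's condition \cite{Z91}, taken modulo constants. Let us recall why it holds whenever $\sum c_i\Li_n(f_i)$ is a combination of products and of terms of lower weight. The symbol $\sum c_i\cl{1-f_i}\otimes\cl{f_i}^{\otimes(n-1)}$ is then a sum of shuffle products. So it is killed by the Lie elements $\mathrm{ad}_a^{n-2}[b,c]$ with $a,b,c\in V^*$, and this is (\ref{symbol}). An identity $\sum c_i\LL_n(f_i)=\mathrm{const}$ reduces to this case by treating the conjugate variables as independent and fixing them.

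\paragraph{2. Pl\"ucker monomials.}
Fix a finitely generated subgroup of $\C^\times$, and let $\Lambda$ be the group of numbers having a positive power in it. The basic case is the group of roots of unity.

Let $v_1,\dots,v_N$ be the columns of a $d\times N$ matrix of independent variables. A \emph{Pl\"ucker monomial} is a non-constant product
\[
u=\prod_{|I|=d}\Delta_I^{m_I},\qquad m_I\in\Z,\qquad\sum_I m_I=0.
\]
It is a rational function on the Grassmannian $\Gr(d,N)$. We call the functions $\gamma u$, with $\gamma\in\Lambda$, \emph{determinantal}.

\begin{theorem}\label{main}
There is an integer $n_0$, depending only on $\Lambda$, with the following property. For all $d,N$ and all $n\geq n_0$, every functional equation of weight $n$ with determinantal arguments is trivial.
\end{theorem}

The case $d=2$ covers all products of cross-ratios of any number of points on a line. In particular it covers the arguments of Kummer's equations, so $n_0\geq6$. Since $n_0$ does not depend on $d$, we may also take $d=n$.

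\begin{corollary}\label{noratio}
Let $n\geq n_0$. Let $r$ be a $\Q$-linear formal sum of determinantal functions of $2n$ vectors in $\C^d$, and set $\varphi=\LL_n(r)$. Suppose that for generic vectors
\[
\sum_{i=0}^{2n}(-1)^i\varphi(v_0,\dots,\widehat v_i,\dots,v_{2n})=0.
\]
Then $\varphi$ is the coboundary of a function of the same kind of $2n-1$ vectors. Its class in the measurable cohomology of $\mathrm{GL}_d(\C)$ is therefore zero, and there is no determinantal higher cross-ratio of weight $n$.
\end{corollary}

\paragraph{3. Other families of factors.}
The same method applies to any finite stock of polynomials.

\begin{theorem}\label{stock}
Fix finitely many irreducible polynomials over $\C$, and let $\mathcal A$ be the set of polynomials obtained from them by permuting the variables $x_1,x_2,\dots$. For all sufficiently large $n$, every functional equation of weight $n$ with arguments in the group generated by $\mathcal A$ and $\Lambda$ is trivial.
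\end{theorem}

\paragraph{4. Scope.}
We do not compute $n_0$. We also do not decide whether non-trivial equations, or higher cross-ratios, exist in every weight when arbitrary rational functions are allowed as arguments.

\subsection{Plan of the paper}

In Section \ref{S2} we show that each new irreducible factor of $1-f$ in a functional equation gives a hypersurface along which two independent monomials are constant. We also reduce the bound on the weight to two other bounds: on the number of factors of an argument, and on the number of arguments with given factors.

In Section \ref{S3} we prove that such a hypersurface involves few variables, provided that each factor of the two monomials does.

Determinants involve many variables, so this does not apply to them at once. In Section \ref{S4} we prove that all determinants in the two monomials are close to one of two fixed determinants. In Section \ref{S5} we use this to choose variables to which Section \ref{S3} applies, and finish the proofs.

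\section{Reduced functional equations}\label{S2}

\subsection{From factors to the weight}

Fix a set of pairwise non-proportional irreducible polynomials, called \emph{letters}. A \emph{monomial} is a non-constant product of integer powers of letters. Its \emph{support} is the set of letters with non-zero exponent. It is \emph{primitive} if the exponents have greatest common divisor one. Choose one element in each pair $\{u,u^{-1}\}$ of primitive monomials.

Modulo (\ref{trivial}), any element $\{\gamma u\}$, with $\gamma\in\Lambda$ and $u$ a monomial, is a combination of elements $\{\gamma'u_0\}$ with $\gamma'\in\Lambda$ and $u_0$ a chosen primitive monomial. We call a functional equation \emph{reduced} if its arguments are of this form and pairwise distinct, and its coefficients are non-zero. Our task is to show that reduced equations of large weight are empty.

A rational function is \emph{constant along} an irreducible subvariety if it is regular at the generic point and restricts to a non-zero constant. Two functions are \emph{independent} if their classes in $V$ are linearly independent.

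\begin{lemma}\label{second}
Let $f=\gamma u$ be an argument of a reduced equation. Let $P$ be an irreducible factor of the numerator of $1-f$, not proportional to a letter. Then another argument $\gamma'u'$, with $u'$ independent of $u$, equals $1$ along $\{P=0\}$.
\end{lemma}

\begin{proof}
Contracting the last factor of (\ref{symbol}) with $\ord_P$ gives
\[
\sum_i c_i\ord_P(1-f_i)\,\cl{f_i}^{\,n-2}\otimes\cl{f_i}=0.
\]
So a second argument $\gamma'u'$ equals $1$ along $\{P=0\}$. If $u'=u$, then $\gamma'=\gamma$, which is excluded. Distinct chosen primitive monomials are independent.
\end{proof}

\begin{lemma}\label{weight}
Suppose that in a reduced equation of weight $n$ every support has at most $b$ letters, and at most $q$ arguments have any given support. If $n\geq b+q+1$, the equation is empty.
\end{lemma}

\begin{proof}
Otherwise choose a support $\cJ$ which is maximal by inclusion. View $\Sym V$ as the polynomial ring on the classes of irreducible polynomials, and apply $\prod_{A\in\cJ}\partial/\partial\cl A$ to the first factor of (\ref{symbol}). Only the arguments $\gamma u$ with support $\cJ$ survive. For them $\cl u^{n-2}$ is replaced by a non-zero multiple of $\cl u^{e}$, where $e=n-2-|\cJ|\geq q-1$.

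The $e$-th powers of at most $q$ pairwise non-proportional vectors are linearly independent. So for each $u$ with support $\cJ$ which occurs,
\[
\cl u\wedge\sum_{i:\,f_i=\gamma_iu}c_i\cl{1-\gamma_iu}=0.
\]
Since $u$ is transcendental over $\C$ and the $\gamma_i$ are distinct, the classes $\cl u$ and $\cl{1-\gamma_iu}$ are linearly independent. This is a contradiction.
\end{proof}

\subsection{Two finiteness statements}

The first statement is classical.

\begin{lemma}\label{units}
Let $\Sigma\subset\PP^1$ have $m$ points. There are at most $(2m)^{2m}$ non-constant $f\in\C(t)$ with $f^{-1}\{0,1,\infty\}\subset\Sigma$.
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula gives $\deg f\leq m-2$. This leaves at most $(2m)^m$ possibilities for each of the divisors of $f$ and $1-f$. The two divisors determine $f$, since $1-af=b(1-f)$ forces $a=b=1$.
\end{proof}

The second rests on the following result, due to Maurin \cite{M} over $\overline\Q$ and to Bombieri, Masser and Zannier \cite{BMZ} over $\C$.

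\begin{theorem}\label{maurin}
Let $C\subset\mathbb G_m^r$ be an irreducible complex curve not contained in a proper algebraic subgroup. Then only finitely many points of $C$ lie in algebraic subgroups of codimension at least two.
\end{theorem}

\begin{corollary}\label{special}
Fix finitely many letters on an affine space. There are only finitely many irreducible hypersurfaces along which two independent monomials are constant with values in $\Lambda$.
\end{corollary}

\begin{proof}
Discard the zero sets of the letters. Each remaining hypersurface is a component of some $\{u=\gamma\}$ with $\gamma\in\Lambda$, so there are countably many. A very general line meets each of them at a point lying on none of the others and on no zero set of a letter. On this line the letters are non-constant and pairwise coprime.

Map the line, with the zeros of the letters removed, to a torus. As coordinates take the letters together with constants forming a basis of $\Lambda\otimes\Q$. The map has finite fibers, and its image lies in no proper algebraic subgroup. Each chosen point is mapped into an algebraic subgroup of codimension two. Now apply Theorem \ref{maurin}.
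\end{proof}

\section{Products of polynomials in few variables}\label{S3}

Consider a polynomial ring over $\C$ in which some of the variables are \emph{marked}. A rational function is \emph{$s$-local} if each irreducible factor of its numerator and denominator involves at most $s$ marked variables. Degrees and exponents are unrestricted. Set $\mu(s)=s\,2^{s+2}$.

\subsection{Hypersurfaces with two multiplicative relations}

\begin{theorem}\label{local}
Let $f,g$ be independent $s$-local functions, constant along $Z=\{P=0\}$, where $P$ is irreducible. Then $P$ involves at most $\mu(s)$ marked variables.
\end{theorem}

The proof compares two descriptions of one tensor of mixed derivatives. We use the fact that a sum of few products has a large singular locus, familiar from \cite{S,AH}. The comparison with a diagonal tensor follows the use of geometric rank in \cite{KMZ}.

\begin{proof}
Suppose that $P$ involves more marked variables. Let $E$ be an algebraic closure of $\C(Z)$, and let $a\in Z(E)$ be the generic point. The unmarked coordinates of $a$, together with any $\mu(s)$ marked ones, are algebraically independent over $\C$.

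\medskip\noindent\emph{Step 1. A combination of logarithms which factors.}
In the power series ring $E[[y]]$ put $\pi=P(a+y)$. The series $\log\bigl(f(a+y)/f(a)\bigr)$ and $\log\bigl(g(a+y)/g(a)\bigr)$ are divisible by $\pi$. So some combination $L$ of them, with coefficients $1$ and $\lambda\in E$ in one order or the other, satisfies
\begin{equation}\label{factor}
L=\pi\rho,\qquad \pi(0)=\rho(0)=0.
\end{equation}
Expanding $f$ and $g$ into irreducible factors, write
\[
L=\sum_{A\in\cS}\ell_A\log\frac{A(a+y)}{A(a)},\qquad 0\neq\ell_A\in\Q(\lambda).
\]
If $\lambda\notin\Q$, the set $\cS$ contains all factors of $f$. If $\lambda\in\Q$, it is the set of factors of a non-constant function $f^ig^j$. In both cases a non-constant function with factors in $\cS$ is constant along $Z$. Hence every variable of $P$ occurs in some $A\in\cS$.

\medskip\noindent\emph{Step 2. Factors with disjoint sets of variables.}
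We claim that there are a set $T$ of marked variables and an integer $1\leq t\leq s$ such that, with $r=2^t-1$:
\begin{itemize}
\item every $A\in\cS$ has at most $t$ marked variables outside $T$;
\item some $2r$ members of $\cS$ have exactly $t$ marked variables outside $T$, and these $2r$ sets of variables are pairwise disjoint;
\item $|T|+2rt\leq\mu(s)$.
\end{itemize}
Start with $T=\emptyset$ and $t=s$. If the second condition fails, take a maximal disjoint family, add its variables to $T$, and decrease $t$ by one. The first condition is preserved. The third holds throughout, since $\sum_{t=1}^s2t(2^t-1)\leq\mu(s)$. If we reached $t=0$, all marked variables of $P$ would lie in $T$, contrary to our assumption. This proves the claim.

Let $k_0$ be the field generated over $\C$ by the unmarked coordinates of $a$ and those in $T$. Divide the $2r$ sets into two groups of $r$. The corresponding $2rt$ coordinates are algebraically independent over $k_0$. The coordinates of at least one group stay independent over $k_0(\lambda)$: otherwise $\lambda$ would be transcendental over $k_0$ and algebraic over each group, giving a relation between the groups.

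Keep this group. Denote its polynomials by $A_1,\dots,A_r$, and the marked variables of $A_j$ outside $T$ by $x_{j,1},\dots,x_{j,t}$. Let $k$ be the algebraic closure of $k_0(\lambda)$ in $E$. We identify the corresponding coordinates of $a$ with independent variables $x_{j,i}$ over $k$.

\medskip\noindent\emph{Step 3. The tensor of mixed derivatives.}
For $1\leq j_1,\dots,j_t\leq r$, the coefficient of $y_{j_1,1}\cdots y_{j_t,t}$ in $L$ is
\[
\theta_{j_1\dots j_t}=\sum_{A\in\cS}\ell_A\,
\frac{\partial^t\log A}{\partial x_{j_1,1}\cdots\partial x_{j_t,t}}.
\]
A polynomial $A$ contributes only if it involves all these $t$ variables. It then involves no other marked variable outside $T$. Thus
\[
\theta_{j_1\dots j_t}\in k(x_{j_1,1},\dots,x_{j_t,t}).
\]

By the Gauss lemma the contributing polynomials are irreducible and pairwise non-proportional over $k_0$. So they are square-free and pairwise coprime over $k$. Choose an irreducible factor $F_j$ of $A_j$ over $k$. Since the factors of $A_j$ are conjugate, $F_j$ involves all of $x_{j,1},\dots,x_{j,t}$. The diagonal entry $\theta_{j\dots j}$ has a pole of order exactly $t$ along $F_j$, with leading term
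\[
(-1)^{t-1}(t-1)!\,\ell_{A_j}\,F_j^{-t}\prod_{i=1}^t\frac{\partial F_j}{\partial x_{j,i}}.
\]
For $t=1$ this contradicts (\ref{factor}), as $L$ has no linear term. Assume now that $t\geq2$.

Let $p$ be a general point of $\prod_j\{F_j=0\}\subset k^{rt}$. An off-diagonal entry uses a proper subset of the variables of each $F_j$. The product projects dominantly onto the space of these variables, so the entry is regular at $p$. Therefore, for a general vector $w$, the limit
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\varepsilon^t\,\theta(p+\varepsilon w)
\end{equation}
exists and is a diagonal tensor with $r$ non-zero diagonal entries.

\medskip\noindent\emph{Step 4. Singular loci.}
Attach to a tensor $\theta$ the polynomial $\Theta=\sum\theta_{j_1\dots j_t}y_{j_1,1}\cdots y_{j_t,t}$ on affine $rt$-space, and the cone $\{d\Theta=0\}$. In (\ref{factor}) set all other variables $y$ to zero, and take the part which is linear in each group $(y_{1,i},\dots,y_{r,i})$. We get
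\[
\Theta=\sum_{\emptyset\neq J\subsetneq\{1,\dots,t\}}\pi_J\,\rho_{J^c},
\]
where the subscripts indicate multidegrees. There are $r-1$ summands, and all factors are homogeneous of positive degree. So $d\Theta$ vanishes on a cone of codimension at most $2r-2$.

By semicontinuity of dimension, the tensors for which $\{d\Theta=0\}$ has codimension at most $2r-2$ form a Zariski closed set, defined over $\Q$ and stable under scaling. It contains the generic value of $\theta$, hence also the limit (\ref{limit}). But for $\sum_jc_jy_{j,1}\cdots y_{j,t}$ with all $c_j\neq0$, the differential vanishes exactly when, for each $j$, at least two of the $y_{j,i}$ do. This locus has codimension $2r$, a contradiction.
\end{proof}

\subsection{The number of variables in an argument}

\begin{corollary}\label{fewvars}
Let $f$ be a non-constant $s$-local function. Suppose that for each irreducible factor $P$ of the numerator of $1-f$, either $P$ is $2s$-local, or some $s$-local function independent of $f$ is constant along $\{P=0\}$. Then $f$ involves at most $\mu(2s)$ marked variables.
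\end{corollary}

\begin{proof}
For each marked variable $x$, consider the factors of $f$ involving $x$. Take their leading coefficients in $x$ and their pairwise resultants in $x$. Let $\mathcal R$ be the finite set of irreducible factors of all these non-zero polynomials. Its members are $2s$-local.

Suppose that $f$ is constant along $\{P=0\}$, where $P$ is irreducible and not proportional to a member of $\mathcal R$. Then $P$ involves every marked variable $x$ of $f$. Indeed, otherwise the factors of $f$ involving $x$ would remain pairwise coprime and of positive degree in $x$ modulo $P$, and the restriction of $f$ would depend on $x$.

If some factor $P$ of the numerator of $1-f$ is not $2s$-local, this observation and Theorem \ref{local} give the bound. Otherwise $f$ and $1-f$ are independent $2s$-local functions. Then apply the observation and Theorem \ref{local} to a component of a general fiber of $f$.
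\end{proof}

\section{Pl\"ucker monomials constant along a hypersurface}\label{S4}

Let $\Gr=\Gr(d,N)$ and $H_I=\{\Delta_I=0\}\subset\Gr$. We identify the letter $\Delta_I$ with the set $I$. Put $\dist(I,J)=|I\setminus J|$, and let $B_r(I)$ be the ball of radius $r$ for this metric. Sets at distance one are \emph{neighbors}. The duality $\Gr(d,N)\cong\Gr(N-d,N)$ replaces each $I$ by its complement and preserves distances.

\subsection{Intersections of Pl\"ucker divisors}

If $I$ and $J$ are neighbors, then $H_I\cap H_J$ is the union of two loci: the one where the columns in $I\cap J$ are dependent, and the one where the columns in $I\cup J$ do not span $\C^d$. Each is empty or irreducible of codimension two. We call the non-empty ones the \emph{rank loci of $I$}. The determinants vanishing identically on a rank locus are those containing $I\cap J$, or those contained in $I\cup J$, respectively. All of them lie in $B_1(I)$.

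\begin{lemma}\label{points}
a) If $\dist(I,J)\geq2$, then $H_I\cap H_J$ is irreducible.

b) Given at most three sets at pairwise distances at least two, there is a point of $\Gr$ at which exactly these determinants vanish.

c) Let $Y$ be a rank locus of $I$, and let $\dist(I,K)\geq3$. There is a point of $Y$ at which the vanishing determinants are exactly $\Delta_K$ and those vanishing identically on $Y$.
\end{lemma}

\begin{proof}
a) Work with matrices, and pick $p\in J\setminus I$. The determinant $\Delta_J$ is a linear form in $v_p$. This form is zero only where the columns in $J\setminus\{p\}$ are dependent. That locus is irreducible of codimension two and is not contained in $\{\Delta_I=0\}$. So, outside a set of codimension three, $\{\Delta_I=\Delta_J=0\}$ is a vector bundle over an irreducible base. Since all its components have codimension two, it is irreducible.

For b) and c) we use the following operation. Take a matrix at which neither $\Delta_K$ nor any neighboring determinant vanishes, and let $p\in K$. Replace $v_p$ by a general vector of the hyperplane spanned by the other columns in $K$. Then $\Delta_K$ becomes zero. No other non-zero determinant does, because no column outside $K$ lies in this hyperplane.

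b) Some index belongs to exactly one of the given sets, or to all but one. By duality we may assume that $p$ belongs to exactly one, say $K$. Apply the operation to the point given by induction for the remaining sets.

c) The condition defining $Y$ involves at most one column outside $I$. So it does not involve some $p\in K\setminus I$. Apply the operation to a general point of $Y$.
\end{proof}

We will use repeatedly the following evident principle. It plays the role that base points play for pencils with completely reducible fibers \cite{FY}.

\begin{quote}
$(*)$ If a monomial $h$ is constant along an irreducible closed subvariety $Z$, then no point of $Z$ lies on exactly one of the divisors $H_K$, $K\in\supp h$.
\end{quote}

The torus $(\C^\times)^N$ acts on $\Gr$ by rescaling the columns. It multiplies each Pl\"ucker monomial by a character. So a monomial which is constant along an invariant subvariety is invariant.

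\begin{lemma}\label{square}
a) Let $h$ be a torus invariant Pl\"ucker monomial supported on the neighbors of $J$. Then $\supp h$ contains two sets $K,K'$ at distance two. Such sets have exactly four common neighbors, all contained in $K\cup K'$.

b) A Pl\"ucker monomial which is constant along $H_J$ satisfies the hypotheses of a).
\end{lemma}

\begin{proof}
a) Arrange the exponents of the sets $(J\setminus\{a\})\cup\{a'\}$ in a matrix with rows $a\in J$ and columns $a'\notin J$. As $h$ is invariant and of degree zero, all row and column sums vanish. So there are two non-zero entries in different rows and different columns. The claim about common neighbors is immediate.

b) The divisor $H_J$ is invariant. By Lemma \ref{points}b) and $(*)$, the support contains no set at distance at least two from $J$.
\end{proof}

\subsection{The supports lie in two balls}

\begin{proposition}\label{balls}
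Let $u,u'$ be independent Pl\"ucker monomials, constant along an irreducible hypersurface $Z\subset\Gr$ different from all $H_I$. Put $\cS=\supp u\cup\supp u'$. Then:

a) every member of $\cS$ is within distance two of $\supp u$;

b) $\cS\subset B_3(I)\cup B_3(J)$ for some $I,J$.
\end{proposition}

\begin{proof}
We may assume that $\dim\Gr\geq2$. Then each $Z\cap H_I$ is non-empty and of pure codimension two. For $I\in\cS$ let $e_I=(m_I,m'_I)$ be the pair of exponents of $\Delta_I$ in $u$ and $u'$. The monomial
\[
h_I=u^{m'_I}(u')^{-m_I}
\]
is constant along $Z$. Its support consists of those $K\in\cS$ for which $e_K$ is not parallel to $e_I$.

\medskip\noindent\emph{Step 1. The components of $Z\cap H_I$.}
Let $I\in\cS$. By $(*)$, each component of $Z\cap H_I$ lies in another divisor $H_J$ with $J\in\cS$. So either it is a rank locus of $I$, or, by Lemma \ref{points}a), it equals $H_I\cap H_J$ with $\dist(I,J)\geq2$. In the second case we call $I$ and $J$ \emph{partners}.

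Suppose that $I,J$ are partners. Apply $(*)$ to $h_I$ and to the points given by Lemma \ref{points}b), first for $I,J$ and then for triples $I,J,K$. We obtain
\begin{equation}\label{partners}
J\notin\supp h_I,\qquad \supp h_I\subset B_1(I)\cup B_1(J).
\end{equation}
In particular $h_I$ is constant along $H_I\cap H_J$, and hence is torus invariant.

\medskip\noindent\emph{Step 2. For every $I\in\cS$, the support of $h_I$ meets $B_2(I)$.}
Suppose not. By Lemma \ref{points}c) and $(*)$, no rank locus of $I$ lies in $Z$. Thus
\begin{equation}\label{union}
Z\cap H_I=\bigcup_J\,(H_I\cap H_J),
\end{equation}
where $J$ runs over the partners of $I$, of which there is at least one. By (\ref{partners}), the monomial $h_I$ is supported on the neighbors of each partner. Lemma \ref{square}a) gives $K,K'\in\supp h_I$ at distance two such that all partners are contained in $K\cup K'$. Since $\dist(I,K)\geq3$, there is an index $p\in I\setminus(K\cup K')$.

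Let $P$ be the equation of $Z$, viewed as a polynomial in the columns. As $Z$ is a component of a fiber of the invariant function $h_I$, it is invariant. So $P$ is homogeneous in $v_p$. Take a general matrix in $H_I$ and replace $v_p$ by zero. The determinants of the partners stay non-zero, so by (\ref{union}) the new point is not in $Z$. Hence $P$ has degree zero in $v_p$.

Now take a partner $J$ and a general matrix in $H_J$. Replacing $v_p$ by zero moves it into $H_I\cap H_J\subset Z$ without changing the value of $P$. Therefore $H_J\subset Z$, a contradiction.

\medskip\noindent\emph{Step 3. Conclusion.}
If $I\in\cS\setminus\supp u$, then $h_I$ is a power of $u$. So Step 2 gives a).

Suppose that there is a pair of partners $I,J$, and let $K\in\cS$. If $e_K$ is not parallel to $e_I$, then $K\in\supp h_I$. If it is parallel, then $\supp h_K=\supp h_I$, and by Step 2 the set $K$ is within distance two of $\supp h_I$. In both cases (\ref{partners}) gives $K\in B_3(I)\cup B_3(J)$.

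Suppose that there are no partners, and fix $I\in\cS$. Then $Z$ contains a rank locus of $I$. If $K\in\cS$ and $\dist(I,K)\geq3$, Lemma \ref{points}c) gives a point of $Z\cap H_K$ at which no neighbor of $K$ vanishes. A component of $Z\cap H_K$ through this point is not a rank locus of $K$, so $K$ has a partner. This is excluded. Hence $\cS\subset B_2(I)$.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

In Sections \ref{S51}--\ref{S53} we fix a reduced functional equation with determinantal arguments. The word \emph{bounded} means bounded by a number depending only on $\Lambda$.

\subsection{The number of determinants in an argument}\label{S51}

\begin{proposition}\label{support}
The support of each argument has at most $b=2^{2\mu(20)+4}$ elements.
\end{proposition}

\begin{proof}
Let $f=\gamma u$ be an argument. If the numerator of $1-f$ has an irreducible factor other than a determinant, Lemma \ref{second} puts us in the setting of Proposition \ref{balls}. Otherwise $1-f$ is a constant multiple of a Pl\"ucker monomial $u'$, and we take for $Z$ a component of a general fiber of $f$. In either case
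\[
\supp u\subset B_3(I)\cup B_3(J)
\]
for some $I,J$. By Proposition \ref{balls}a), every second argument supplied for $f$ by Lemma \ref{second} is supported in $B_5(I)\cup B_5(J)$. By Lemma \ref{square}b), the determinants dividing the numerator of $1-f$ lie in this union too.

The sets $I,J$ divide $\{1,\dots,N\}$ into four \emph{blocks}: $I\cap J$, $I\setminus J$, $J\setminus I$ and the rest. Call an ordered pair $(a,a')$ in one block \emph{separated} if some $K\in\supp u$ contains $a$ but not $a'$. Take a maximal family $(a_i,a'_i)$, $1\leq i\leq m$, of disjoint separated pairs. Adjoin new variables $x_i$, declare them to be the marked ones, and substitute
\[
v_{a_i}\longmapsto v_{a_i}+x_iv_{a'_i}.
\]
This is an automorphism of the enlarged polynomial ring, so it preserves factorizations.

After the substitution $\Delta_K$ involves $x_i$ exactly when $a_i\in K$ and $a'_i\notin K$. If $K\in B_5(I)$, such a pair meets the symmetric difference of $K$ and $I$, which has at most ten elements. The same holds for $J$. So Corollary \ref{fewvars} applies with $s=10$. Since the transformed $f$ involves every $x_i$, we get $m\leq\mu(20)$.

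Remove these $2m$ indices. By maximality, each $K\in\supp u$ contains all or none of what remains of each block. This leaves at most $2^{2m+4}$ possibilities for $K$.
\end{proof}

\subsection{A finite list of subvarieties}

Given a support $\cJ$, number its elements and consider the rational map
\[
\iota_\cJ=(\Delta_K)_{K\in\cJ}\colon\Gr\dashrightarrow\PP^{|\cJ|-1}.
\]

\begin{proposition}\label{list}
There is a finite list $\mathcal W$ of subvarieties of projective spaces, depending only on $\Lambda$, with the following property. Let $f$ be an argument with support $\cJ$, and let $Z$ be a component of the zero divisor of $1-f$, different from all $H_I$. Then the closure of $\iota_\cJ(Z)$ belongs to $\mathcal W$.
\end{proposition}

\begin{proof}
Write $f=\gamma u$, and take $u'$ from Lemma \ref{second}. Both $u$ and $u'$ are constant along $Z$ with values in $\Lambda$. By Propositions \ref{support} and \ref{balls}, their joint support $\cS$ has at most $2b$ elements and lies in some $B_3(I)\cup B_3(J)$. We will transfer the situation to an affine space of bounded dimension.

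There is a set $T$ of at most $12b$ indices such that each $K\in\cS$ agrees outside $T$ with $I$ or with $J$. Adding at most $12b$ indices, we make
\[
R=I\setminus(J\cup T),\qquad C=J\setminus(I\cup T)
\]
have the same size. If this size is at most $24b$, add $R\cup C$ to $T$ as well. Now $|T|\leq72b$, and either $R=C=\emptyset$ or $|R|=|C|>|T|$.

The chart $\Delta_I\neq0$ is the space of matrices $A$ with rows indexed by $I$ and columns by its complement. In this chart $\Delta_K/\Delta_I$ is, up to sign, the minor with rows $I\setminus K$ and columns $K\setminus I$. Put $T_1=T\cap I$, $T_2=T\setminus I$ and $A_0=A_{T_1,T_2}$.

If $R=\emptyset$, then for every $K\in\cS$ this is a minor of $A_0$, the empty minor being $1$. In this case set $\phi(A)=A_0$. Otherwise set
\[
G=A_{R,C},\qquad S=A_0-A_{T_1,C}\,G^{-1}A_{R,T_2},\qquad \phi(A)=(A_0,S,\det G).
\]
By the Schur complement formula, for $K\in\cS$ the function $\pm\Delta_K/\Delta_I$ is either a minor of $A_0$, or $\det G$ times a minor of $S$.

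The map $\phi$ is smooth at the generic point of $Z$. This is clear in the first case. In the second, $\det G$ is a Pl\"ucker coordinate, so it does not vanish on $Z$. Moreover, varying $A_0$, $G$ and $A_{R,T_2}$, we see that $\phi$ is smooth wherever $G$ is invertible and $A_{T_1,C}$ has rank $|T_1|$. Since $|C|>|T_1|$, the rank drops only in codimension at least two.

Hence the closure $Z'$ of $\phi(Z)$ has codimension at most one in the target affine space. On that space take as letters the minors of $A_0$ and, in the second case, the minors of $S$ and the last coordinate. Then $u,u'$ are pull-backs of independent monomials which are constant along $Z'$ with values in $\Lambda$. So $Z'$ is a hypersurface.

There are boundedly many possible targets. For each of them Corollary \ref{special} leaves finitely many possibilities for $Z'$. Finally, $\iota_\cJ$ is the composition of $\phi$ with one of boundedly many maps, whose coordinates are signed minors of $A_0$, or signed minors of $S$ multiplied by the last coordinate. The closures of the images of the possible $Z'$ under these maps form the list $\mathcal W$.
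\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{S53}

Fix generators for the homogeneous ideal of each $W\in\mathcal W$. Let $\cJ$ be the support of an argument. For each $W\subset\PP^{|\cJ|-1}$ in the list which does not contain $\iota_\cJ(\Gr)$, choose a generator not vanishing on $\iota_\cJ(\Gr)$. Let $\Phi_\cJ$ be the product of:
\begin{itemize}
\item the pull-backs of the chosen generators;
\item the determinants $\Delta_K$ with $K\in\cJ$;
\item if $\cJ$ contains two sets at distance two, the four determinants which are the common neighbors of one such pair.
\end{itemize}
This is a non-zero form on $\Gr$, of bounded degree $m$ in the Pl\"ucker coordinates.

Let $f$ be any argument with support $\cJ$. We claim that the divisors of $f$ and $1-f$ are supported in $\{\Phi_\cJ=0\}$. For the zeros and poles of $f$ this is clear. For a zero of $1-f$ of the form $H_J$ it follows from Lemma \ref{square}. For any other zero $Z$, the closure $W$ of $\iota_\cJ(Z)$ belongs to $\mathcal W$ by Proposition \ref{list}. It does not contain $\iota_\cJ(\Gr)$, since $f$ factors through $\iota_\cJ$, equals $1$ along $W$, and is non-constant. This proves the claim.

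Take a general line in $\Gr$, for the Pl\"ucker embedding. As $\Gr$ is homogeneous, this line avoids all $H_I\cap H_J$ with $I\neq J$, and meets $\{\Phi_\cJ=0\}$ in at most $m$ points. Distinct determinantal functions therefore have distinct non-constant restrictions to it. By Lemma \ref{units}, at most $(2m)^{2m}$ arguments have support $\cJ$.

So the number of arguments with any given support is at most some $q$ depending only on $\Lambda$. By Proposition \ref{support} and Lemma \ref{weight}, Theorem \ref{main} holds with $n_0=b+q+1$. \qed

\subsection{The remaining statements}

\paragraph{1. Proof of Corollary \ref{noratio}.}
The element $\sum_{i=0}^{2n}(-1)^ir(v_0,\dots,\widehat v_i,\dots,v_{2n})$ is a functional equation of weight $n$. By Theorem \ref{main} it is trivial. All arguments of any one element (\ref{trivial}) involve the same variables. So the sum of the terms not involving $v_0$ is trivial as well.

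Let $r_0$ be the sum of the terms of $r$ not involving its first vector, viewed as a formal sum of functions of the other $2n-1$ vectors. We have shown that
\[
r(v_1,\dots,v_{2n})+\sum_{i=1}^{2n}(-1)^ir_0(v_1,\dots,\widehat v_i,\dots,v_{2n})
\]
is trivial. Applying $\LL_n$, we see that $\varphi$ is the coboundary of the measurable $\mathrm{GL}_d(\C)$-invariant function $\LL_n(r_0)$. \qed

\paragraph{2. Proof of Theorem \ref{stock}.}
Enlarge $\Lambda$ so that proportional members of $\mathcal A$ differ by elements of $\Lambda$. Finitely many new generators suffice. Choose the letters among the members of $\mathcal A$, one in each proportionality class, and mark all variables. Every letter is $s$-local for a fixed $s$.

By Lemma \ref{second} and Corollary \ref{fewvars}, each argument of a reduced equation involves at most $M=\mu(2s)$ variables. So its support has bounded size.

Fix a support. After renaming, its variables are among $x_1,\dots,x_M$. Let $f$ be an argument with this support, and let $P$ be an irreducible factor of the numerator of $1-f$. Then $P$ involves only $x_1,\dots,x_M$. If it is not proportional to a letter, take the second argument given by Lemma \ref{second}. Permuting the variables other than $x_1,\dots,x_M$, we may assume that this second function involves only $x_1,\dots,x_{2M}$.

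Corollary \ref{special}, applied to the letters in these $2M$ variables, now places $P$ in a fixed finite set, up to scalars. Restricting to a general line and using Lemma \ref{units}, we bound the number of arguments with the given support. Lemma \ref{weight} completes the proof. \qed

\end{document}
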